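\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\chf}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\bbR}{\mathbb R}
\newcommand{\tA}{\tilde{\mathbb A}}

\begin{document}

\title[The Black-Scholes equation with a bubble]{Time integration, recurrent transformations and the Black-Scholes equation with a bubble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\c{C}etin characterised the price of a European option on a strict local martingale as the unique solution of an alternative Cauchy problem. We give a short proof of this theorem. Once integrated in time, the price is strictly sublinear uniformly up to maturity, and uniqueness follows from optional stopping under the original measure. Neither existence nor uniqueness needs a change of measure, an explosion test or Schauder estimates, and the volatility is only assumed continuous. The original statement is known to omit a bound that its proof uses. We replace that bound by a weaker condition, and show that without it a solution can differ from the stochastic one only by a multiple of the density of an explosion time. We also prove \c{C}etin's theorem on recurrent transformations directly from Girsanov's theorem.
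\end{abstract}
\maketitle

\section{Introduction}
Suppose that a stock price follows $dX_t=\sigma(X_t)dB_t$ and is a strict local martingale. If the payoff $g$ has linear growth, the option price $v(t,x)=E^x[g(X_t)]$ is one of infinitely many solutions of linear growth to the Black-Scholes equation (see Ekstr\"om and Tysk \cite{ET}). \c{C}etin \cite[Theorem 6.2]{C} singled it out by showing that $v(t,x)/x$ is the unique solution of another Cauchy problem that vanishes at infinity for $t>0$. The main purpose of this paper is a simpler proof of that result, which appears below as Theorem \ref{t:bs}.

The proof in \cite{C} takes the smoothness of $v$ from \cite[Theorem 3.2]{ET}, which rests on the comparison of strong solutions and on Schauder estimates. It then passes to the $h$-transform $Y$ of $X$ with $h(x)=x$. Feller's test and Kotani's martingale criterion decide whether $Y$ explodes and whether $1/Y$ is a martingale, a strong Markov argument yields the decay at infinity, and uniqueness is obtained from two separate iterated limits, according to whether $X$ can reach $0$. \c{C}etin and Larsen \cite{CL} treat real-valued $X$ along similar lines, changing the measure by a $\lambda$-harmonic function. Tsuzuki \cite{T} recovers the decay by time reversal, under further assumptions on $\sigma$.

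The difficulty is that $v(t,x)/x$ does not tend to $0$ uniformly for small $t$. This difficulty disappears after an integration in time. One application of It\^o's formula gives
\begin{equation}\label{e:intro}
tE^x[X_t]\leq\int_0^tE^x[X_s]\,ds\leq t+\int_1^\infty (x\wedge z)\frac{2z}{\sigma^2(z)}\,dz=o(x),
\end{equation}
which is the boundary condition at infinity, with a rate. Moreover, the time integral of the difference of two solutions is again a solution. It is $o(x)$ uniformly on bounded time intervals, whereas $X$ reaches the level $n$ with probability at most $X_0/n$. Hence it vanishes. These two observations, Lemmas \ref{l:green} and \ref{l:unique}, replace the whole analysis of $Y$. The smoothness of $v$ is not quoted either: it is obtained from separation of variables and two integrations by parts.

One point in the statement needs care. The proof in \cite{C} uses that a solution is bounded near infinity up to time $0$ (display (D.3) there), and asserts that this follows from the stated conditions. An example of Tsuzuki \cite[Section 3.4]{T} shows that it does not, and that uniqueness fails without some such bound. Theorem \ref{t:bs} therefore includes the bound, and it also proves uniqueness in a larger class. Proposition \ref{p:all} describes the solutions that satisfy only the printed conditions.

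The tools are classical. Integration in time goes back at least to Widder's uniqueness theorem for the heat equation \cite{W}. Uniqueness among uniformly sublinear solutions, to which we reduce the problem, is \cite[Theorem 4.3]{ET}. The last integral in (\ref{e:intro}) is a Green potential. Champagnat and Villemonais \cite{CV} use such potentials to bound the tails of absorption times, and a related time integral occurs in \cite[Section 3.3]{T}. Our energy estimate is Caccioppoli's inequality. That continuity of $\sigma$ suffices for smoothness was shown by Ekstr\"om, Janson and Tysk \cite{EJT} on the real line, and by Ruf \cite{R} on any interval for square integrable data.

For completeness we also prove the general theorem on recurrent transformations \cite[Theorem 3.1]{C}. It follows from the same lemma as the representation of $v$ in terms of $Y$. That lemma is Girsanov's theorem up to an explosion time, as in McKean \cite{McK} and Karatzas and Ruf \cite[Theorem 3.2]{KR}, and no novelty is claimed for it. It removes the appeal in \cite{C} to the general theory of supermartingale multiplicative functionals. The application to optimal stopping in \cite{C} is not revisited.

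Section \ref{s:prelim} lists the textbook results that we use. Section \ref{s:rec} treats recurrent transformations, Section \ref{s:BS} treats the Black-Scholes equation, and Section \ref{s:conc} concludes. The proofs of the two theorems are completed in the Appendix. Existence and uniqueness in Section \ref{s:BS} do not depend on Section \ref{s:rec}.

\section{Preliminaries}\label{s:prelim}
Let $-\infty\leq l<r\leq\infty$, and let $X$ be the coordinate process on the space of continuous paths absorbed at $\zeta:=\inf\{t:X_t\in\{l,r\}\}$. The filtration $(\cF_t)$ is the right-continuous universal completion of the natural one. We write $P^x$ for the law of the solution of
\begin{equation}\label{e:sde}
dX_t=\sigma(X_t)dB_t+b(X_t)dt,\qquad t<\zeta,\quad X_0=x\in(l,r).
\end{equation}
The hitting time of $y$ is $T_y$, and $L^y$ is the semimartingale local time at $y$.

\begin{assumption}\label{a:ES}
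The functions $\sigma>0$ and $b$ are measurable, and $(1+|b|)/\sigma^2$ is locally integrable on $(l,r)$.
\end{assumption}

The scale function $s$ is given by $s'=\exp(-\int 2b/\sigma^2)$. Apart from basic stochastic calculus (the It\^o-Tanaka and occupation times formulas, and the theorems of Novikov and Girsanov; see \cite{RY}), we use the following three facts.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item Under Assumption \ref{a:ES}, equation (\ref{e:sde}) has a weak solution up to its exit from the interval, and this solution is unique in law. It leaves every compact subinterval in finite time \cite[Theorem 5.5.15 and Section 5.5.C]{KS}.
\item If $s$ maps $(l,r)$ onto $\bbR$, then $\zeta=\infty$ a.s.\ and $X$ is recurrent \cite[Proposition 5.5.22]{KS}.
\item Let $m$ be continuous and positive on $[a,c]$. Every $C^2$ function vanishing at $a$ and $c$ has a uniformly convergent expansion in the eigenfunctions of $\varphi''=-\lambda m\varphi$, $\varphi(a)=\varphi(c)=0$ \cite[Section 5.4]{Te}. Hence their linear span is uniformly dense in the continuous functions vanishing at $a$ and $c$.
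\end{enumerate}

\section{Recurrent transformations by localisation}\label{s:rec}
Let $h:(l,r)\to[0,\infty)$ be locally absolutely continuous, with a derivative of locally finite variation. Then $h$ is locally a difference of convex functions. So its left derivative $h'$ is left-continuous and locally bounded, and there is a Lebesgue decomposition
\begin{equation}\label{e:leb}
dh'(y)=h''(y)dy+\nu(dy)
\end{equation}
with $h''$ Borel and $\nu$ a locally finite singular signed measure. Put $\tA h:=\frac12\sigma^2h''+bh'$ and $\Lambda_t:=\frac12\int L^y_t\,\nu(dy)$.

On $[t<\zeta]$ the range $J$ of $X$ over $[0,t]$ is compact, and $y\mapsto L^y_t$ is bounded and vanishes outside $J$. The occupation times formula and Assumption \ref{a:ES} therefore give
\begin{equation}\label{e:int}
\int_0^t|\tA h(X_u)|du+\frac12\int L^y_t\,|\nu|(dy)\leq\sup_yL^y_t\left(\frac12|dh'|(J)+\int_J\frac{|bh'|}{\sigma^2}dy\right)<\infty.
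\end{equation}

Now suppose $h>0$. For $t<\zeta$ define
\[
M_t:=\exp\left(-\int_0^t\frac{\tA h(X_u)du+d\Lambda_u}{h(X_u)}\right),\qquad Z_t:=\frac{h(X_t)M_t}{h(X_0)}.
\]
Both $h(X_t)M_t$ and $Z_t$ are taken to be $0$ for $\zeta\leq t\leq\infty$. Since $h'/h$ is locally bounded, the equation
\begin{equation}\label{e:sdeh}
dX_t=\sigma(X_t)dB_t+\Big(b+\sigma^2\frac{h'}{h}\Big)(X_t)dt,\qquad X_0=x,
\end{equation}
satisfies Assumption \ref{a:ES}. Denote its law by $R^{h,x}$ and the corresponding expectation by $E^{h,x}$. Its scale function is $s_h:=\int s'/h^2$.

\begin{lemma}\label{l:gir}
Suppose Assumption \ref{a:ES} holds and $h>0$ is as above. For every stopping time $T$ and every $\cF_T$-measurable $\xi\geq0$,
\begin{equation}\label{e:gir}
E^{h,x}\big[\xi\chf_{[T<\zeta]}\big]=E^x\big[\xi Z_T\chf_{[T<\zeta]}\big].
\end{equation}
\end{lemma}
\begin{proof}
The It\^o-Tanaka formula gives $dZ=Z\,(\sigma h'/h)(X)\,dB$ on $[0,\zeta)$. Let $l<a<x<c<r$, let $\tau$ be the exit time from $(a,c)$, and set $\rho_k:=\tau\wedge\inf\{t:\int_0^t\sigma^2(X_u)du\geq k\}$. By the theorems of Novikov and Girsanov, $P_k:=Z_{\rho_k}\cdot P^x$ is a probability measure under which $X$ solves (\ref{e:sdeh}) up to $\rho_k$. Thus $s_h(X^{\rho_k})$ is a bounded $P_k$-martingale. Taking the expectation of its quadratic variation,
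\[
k\min_{[a,c]}(s_h')^2\;P_k(\rho_k<\tau)\leq(s_h(c)-s_h(a))^2.
\]
Hence $E^x[Z_\tau]\geq P_k(\rho_k=\tau)\to1$, and $Z^\tau$ is a uniformly integrable martingale.

By Girsanov's theorem and (F1) on $(a,c)$, the stopped path $X^\tau$ has the same law under $Z_\tau\cdot P^x$ as under $R^{h,x}$. The variable $\xi\chf_{[T<\tau]}$ is determined by this path and is $\cF_{T\wedge\tau}$-measurable. So (\ref{e:gir}) holds with $\tau$ in place of $\zeta$. Let $a\downarrow l$ and $c\uparrow r$, and use monotone convergence.
\end{proof}

The two laws are equivalent up to each such $\tau$, so one version of the local times and of $M$ serves for both. The next result is \cite[Theorem 3.1]{C}. It is deduced from the lemma in Appendix \ref{a:rec}.

\begin{theorem}\label{t:rec}
Suppose Assumption \ref{a:ES} holds. Let $h\geq0$ be locally absolutely continuous with a derivative of locally finite variation, and assume that $s_h$ is finite on $(l,r)$ with $-s_h(l+)=s_h(r-)=\infty$. Then $h>0$ on $(l,r)$, and the following hold for each $x\in(l,r)$.
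\begin{enumerate}
\item The left derivative $h'$ is left-continuous and has the decomposition (\ref{e:leb}).
\item The left side of (\ref{e:int}) is finite on $[t<\zeta]$, $P^x$-a.s.
\item The pair $(h,M)$ is a recurrent transform: $M$ is adapted and of locally finite variation on $[0,\zeta)$, $h(X)M$ is a nonnegative local martingale, and (\ref{e:sdeh}) has a unique weak solution for all $t\geq0$. This solution is recurrent.
\item $P^x$-a.s., $h(X)M$ is continuous and $\inf\{t>0:h(X_t)M_t=0\}=\zeta$.
\item For every stopping time $T$ and $F\in\cF_T$,
\[
R^{h,x}(F,T<\infty)=\frac{1}{h(x)}E^x[\chf_Fh(X_T)M_T],
\]
and $h(X)M$ is a $P^x$-martingale.
\item If moreover $R^{h,x}(T<\infty)=1$, then
\[
P^x(F,T<\zeta)=h(x)E^{h,x}\left[\frac{\chf_F}{h(X_T)M_T}\right].
\]
\end{enumerate}
\end{theorem}

\section{Uniqueness for the Black-Scholes equation}\label{s:BS}
In this section $(l,r)=(0,\infty)$ and $b=0$.

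\begin{assumption}\label{a:bs}
The function $\sigma:(0,\infty)\to(0,\infty)$ is continuous, and
\begin{equation}\label{e:slm}
\int_1^\infty\frac{z}{\sigma^2(z)}\,dz<\infty.
\end{equation}
\end{assumption}

\begin{remark}
In \cite{C} the modulus of continuity of $\sigma$ must also satisfy a Yamada-Watanabe condition. That condition has to be read locally, since a global modulus forces linear growth and contradicts (\ref{e:slm}). We do not need it.
\end{remark}

Let $\tau_n$ be the exit time from $(1/n,n)$. Each $X^{\tau_n}$ is a bounded martingale. Hence $P^x(T_n<\infty)\leq x/n$, the lifetime $\zeta$ equals $T_0$, and $X$ is a supermartingale by Fatou's lemma. We call $0$ \emph{accessible} if $P^x(\zeta<\infty)>0$ for some $x>0$.

A \emph{classical solution} is a function that is continuous on $[0,\infty)\times(0,\infty)$, is $C^{1,2}$ for $t>0$, and satisfies the equation in question there. Put $m:=2/\sigma^2$. Since $(xw)_{xx}=xw_{xx}+2w_x$, a function $w$ is a classical solution of
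\begin{equation}\label{e:w}
w_t=\frac12\sigma^2(x)w_{xx}+\frac{\sigma^2(x)}{x}w_x,\qquad w(0,x)=\frac{g(x)}{x},
\end{equation}
if and only if $u=xw$ is a classical solution of the Black-Scholes equation
\begin{equation}\label{e:u}
mu_t=u_{xx}
\end{equation}
with $u(0,\cdot)=g$. For any classical solution of (\ref{e:u}), applying It\^o's formula up to $(t-\varepsilon)\wedge\tau_n$ and letting $\varepsilon\downarrow0$ gives
\begin{equation}\label{e:ito}
u(t,x)=E^x\big[u(t-t\wedge\tau_n,X_{t\wedge\tau_n})\big],\qquad 1/n<x<n.
\end{equation}

\begin{theorem}\label{t:bs}
Suppose Assumption \ref{a:bs} holds. Let $g:[0,\infty)\to[0,\infty)$ be continuous and of at most linear growth, with $g(0)=0$ if $0$ is accessible. Define $v(t,x):=E^x[g(X_t)]$, and $w(t,x):=v(t,x)/x$ for $x>0$.
\begin{enumerate}
\item If $0$ is accessible, $v(t,0)=0$ for all $t\geq0$.
\item The function $w$ is a nonnegative classical solution of (\ref{e:w}), and for every $t>0$:
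\begin{enumerate}
\item[(a)] $\limsup_{x\to0}\sup_{s\leq t}x|w(s,x)|$ is finite, and is zero if $0$ is accessible;
\item[(b)] $w(t_n,x_n)\to0$ whenever $x_n\uparrow\infty$ and $t_n\to t$;
\item[(c)] $w$ is bounded on $[0,t]\times[1,\infty)$.
\end{enumerate}
It is the only classical solution with these properties. More generally, it is the only classical solution, of any sign, that satisfies (a) and
\begin{equation}\label{e:mean}
\lim_{x\to\infty}\int_0^t|w(s,x)|\,ds=0\qquad\text{for every }t>0.
\end{equation}
\item If $Q^x$ is the law of the solution of $dY=\sigma(Y)dB+\frac{\sigma^2(Y)}{Y}dt$ with $Y_0=x$, and $\zeta$ is its lifetime, then
\[
w(t,x)=Q^x\left[\frac{g(Y_t)}{Y_t}\chf_{[\zeta>t]}\right].
\]
\end{enumerate}
\end{theorem}

Conditions (a) and (b) are those of \cite[Theorem 6.2]{C}, and (c) is the bound (D.3) used in its proof. By bounded convergence, (b) and (c) imply (\ref{e:mean}). The proof of the theorem is completed in Appendix \ref{a:bsproof}. Its two main steps are the following lemmas.

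\begin{lemma}\label{l:green}
Let $G(x):=\int_1^\infty(x\wedge z)\,z\,m(z)\,dz$. Then $G(x)/x\to0$ as $x\to\infty$, and
\[
tE^x[X_t]\leq\int_0^tE^x[X_s]\,ds\leq t+G(x).
\]
\end{lemma}
\begin{proof}
The limit follows from (\ref{e:slm}) by dominated convergence. Since $G'(x)=\int_{x\vee1}^\infty zm(z)dz$, we have $\frac12\sigma^2(x)G''(x)=-x\chf_{[x>1]}$ for $x\neq1$. As $G\geq0$, It\^o's formula yields
\[
E^x\int_0^{t\wedge\tau_n}X_s\chf_{[X_s>1]}ds\leq G(x).
\]
Letting $n\to\infty$ gives the second inequality. The first holds because $E^x[X_s]$ is nonincreasing in $s$.
\end{proof}

\begin{lemma}\label{l:unique}
Let $u$ be a classical solution of (\ref{e:u}) with $u(0,\cdot)=0$. Then so is $U(t,x):=\int_0^tu(s,x)ds$. If $u/x$ satisfies (a) and (\ref{e:mean}), then $u\equiv0$.
\end{lemma}
\begin{proof}
The second derivative of $\int_\varepsilon^tu(s,\cdot)ds$ is $m\,(u(t,\cdot)-u(\varepsilon,\cdot))$. Both functions converge locally uniformly as $\varepsilon\downarrow0$, so $U_{xx}=mu=mU_t$. This proves the first claim. Applying (\ref{e:ito}) to $U$,
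\[
|U(t,x)|\leq\frac xn\int_0^t|u(s,n)|ds+t\,\sup_{s\leq t}|u(s,1/n)|\;P^x(T_{1/n}\leq t).
\]
Let $n\to\infty$. The first term tends to $0$ by (\ref{e:mean}). In the second, the supremum tends to $0$ if $0$ is accessible. Otherwise it stays bounded and $P^x(T_{1/n}\leq t)\downarrow P^x(\zeta\leq t)=0$. Hence $U\equiv0$, and $u=U_t\equiv0$.
\end{proof}

The rest of this section is not needed for Theorem \ref{t:bs}. It concerns the solutions that satisfy only (a) and (b). Taking $g(x)=x$ in the theorem shows that $Q^x(\zeta>t)=E^x[X_t]/x$, and that the explosion time of $Y$ has the density
\[
q(t,x):=-\frac1x\,\partial_tE^x[X_t].
\]

\begin{example}[Tsuzuki \cite{T}]
If $\sigma(x)=x^2$, then $1/Y$ is a Brownian motion absorbed at $0$, and
\[
q(t,x)=\frac{1}{x\sqrt{2\pi t^3}}\exp\Big(-\frac1{2x^2t}\Big).
\]
This is a nonnegative classical solution of (\ref{e:w}) with $g=0$, and it satisfies (a) and (b). So these two conditions alone do not give uniqueness.
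\end{example}

For general $\sigma$, this is the only way in which uniqueness can fail.

\begin{proposition}\label{p:all}
In the setting of Theorem \ref{t:bs}, every nonnegative classical solution $\tilde w$ of (\ref{e:w}) satisfying (a) and (b) equals $w+cq$ for $t>0$, where $c\geq0$ is a constant.
\end{proposition}
\begin{proof}
By (\ref{e:ito}), $x\tilde w(t,x)\geq E^x[g(X_t)\chf_{[t<\tau_n]}]\uparrow v(t,x)$. Thus $u:=x\tilde w-v\geq0$. Define $U$ as in Lemma \ref{l:unique}. By (b), $u(s,x)/x\to0$ as $x\to\infty$, locally uniformly in $s>0$. Hence, for $t>0$, $U_{xx}(t,\cdot)=mu(t,\cdot)$ is integrable on $[1,\infty)$ by (\ref{e:slm}), and $U(t,x)/x$ has a finite limit $c\geq0$. The same uniform convergence shows that $c$ does not depend on $t>0$.

The function $W(t,x):=U(t,x)-c(x-E^x[X_t])$ is a classical solution of (\ref{e:u}) with $W(0,\cdot)=0$, and $W/x$ satisfies (a). Moreover $W(s,x)/x\to0$ for each $s>0$, boundedly for $s\leq t$ because $0\leq U(s,x)\leq U(t,x)$. So $W/x$ satisfies (\ref{e:mean}), and $W\equiv0$ by Lemma \ref{l:unique}. Differentiating in $t$ gives $u=cxq$.
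\end{proof}

\section{Conclusion}\label{s:conc}
For a payoff of linear growth, the option price is not uniformly sublinear near maturity, but its time integral is. This gives the boundary condition at infinity and the uniqueness of the solution without leaving the original measure. The transformed diffusion is needed only to interpret the solution, and the identity that does so also yields the theorem on recurrent transformations.

\appendix

\section{Proof of Theorem \ref{t:rec}}\label{a:rec}
If $h(z)=0$ for some $z\in(l,r)$, then $h(y)\leq C|y-z|$ near $z$, and $s_h$ cannot be finite. So $h>0$. Parts (1) and (2) are (\ref{e:leb}) and (\ref{e:int}). They show that $M$ is positive, continuous and of locally finite variation on $[0,\zeta)$.

By (F1) and (F2), the solution of (\ref{e:sdeh}) is unique in law and recurrent, and $R^{h,x}(\zeta=\infty)=1$. The formulas in (5) and (6) are now (\ref{e:gir}) with $\xi=\chf_F$ and with $\xi=\chf_{F\cap[T<\zeta]}/Z_T$. In particular $E^x[Z_T]=1$ for every bounded stopping time $T$, so $Z$ is a martingale. This proves (3), (5) and (6).

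For (4) it remains to see that $Z_{\zeta-}$, which exists by martingale convergence, vanishes on $[\zeta<\infty]$. Let $\tau_n$ be the exit times from compact intervals increasing to $(l,r)$. By Fatou's lemma and (5),
\[
E^x\big[Z_{\zeta-}\chf_{[\zeta\leq t]}\big]\leq\lim_nE^x\big[Z_{\tau_n}\chf_{[\tau_n\leq t]}\big]=\lim_nR^{h,x}(\tau_n\leq t)=0
\]
for every $t>0$. \qed

\section{Proof of Theorem \ref{t:bs}}\label{a:bsproof}
Part (1) holds because $0$ is absorbing. Choose $K$ with $g(x)\leq K(1+x)$. Since $X$ is a supermartingale, and $g(0)=0$ if $0$ is accessible,
\begin{equation}\label{e:lin}
0\leq v(t,x)=E^x\big[g(X_t)\chf_{[t<\zeta]}\big]\leq K(1+E^x[X_t])\leq K(1+x).
\end{equation}
Part (3) is then Lemma \ref{l:gir} with $h(x)=x$, $M=1$, $T=t$, and $\xi=g(X_t)/X_t$ on $[t<\zeta]$. We prove (2) in four steps.

\medskip\noindent\emph{Step 1: Boundary conditions.}
Condition (c) follows from (\ref{e:lin}). By (\ref{e:lin}) and Lemma \ref{l:green},
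\[
0\leq w(t,x)\leq\frac Kx\Big(2+\frac{G(x)}t\Big),
\]
which gives (b). For each $\varepsilon>0$ there is a $C$ with $|g(y)-g(0)|\leq\varepsilon+Cy$ for all $y\geq0$. Hence $|v(t,x)-g(0)|\leq\varepsilon+Cx$. So $xw(t,x)\to g(0)$ as $x\to0$, uniformly in $t$, which gives (a).

\medskip\noindent\emph{Step 2: Initial condition.}
Fix $z>0$. Take a convex $C^2$ function $k$ on $[0,\infty)$ that vanishes at $z$, is positive elsewhere, and is affine on each side of some compact subinterval of $(0,\infty)$. Then $C_0:=\sup\frac12\sigma^2k''$ is finite, so It\^o's formula and Fatou's lemma give $E^x[k(X_t)]\leq k(x)+C_0t$. Since $k$ grows linearly, for each $\varepsilon>0$ there is a $C$ with $|g-g(z)|\leq\varepsilon+Ck$. Therefore
\[
|v(t,x)-g(z)|\leq\varepsilon+C(k(x)+C_0t),
\]
and $v$ is continuous at $(0,z)$.

\medskip\noindent\emph{Step 3: The equation.}
Let $\mathcal S$ be the linear span of the functions $e^{-\lambda t}\varphi(x)$, where $\lambda\in\bbR$ and $\varphi''=-\lambda m\varphi$ on $(0,\infty)$. Its elements solve (\ref{e:u}), and it is stable under $\partial_t$.

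We first approximate $v$ from $\mathcal S$. Take continuous functions $0\leq\chi_n\leq1$ that vanish outside $(1/n,n)$ and tend to $1$ pointwise on $(0,\infty)$. The eigenfunctions in (F3) extend to $(0,\infty)$ as solutions of a linear ODE. So there is a $v_n\in\mathcal S$ that vanishes for $x\in\{1/n,n\}$ and has $|v_n(0,\cdot)-\chi_ng|\leq1/n$ on $[1/n,n]$. By (\ref{e:ito}),
\[
v_n(t,x)=E^x\big[v_n(0,X_t)\chf_{[t<\tau_n]}\big],\qquad 1/n<x<n.
\]
Thus $|v_n|\leq1+K(1+x)$ there, and $v_n\to v$ pointwise by (\ref{e:lin}) and dominated convergence. In particular $v_n\to v$ in $L^2_{\mathrm{loc}}((0,\infty)^2)$.

Next let $f\in\mathcal S$ and $\eta\in C_c^\infty((0,\infty)^2)$. Multiply $mf_t=f_{xx}$ by $\eta^2f$ and by $\eta^2f_t$, and integrate by parts:
\begin{align*}
\iint\eta^2f_x^2&=\iint m\eta\eta_tf^2-2\iint\eta\eta_xff_x,\\
\iint m\eta^2f_t^2&=\iint\eta\eta_tf_x^2-2\iint\eta\eta_xf_xf_t.
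\end{align*}
The functions $m$ and $1/m$ are locally bounded. By the Cauchy-Schwarz inequality, the first identity bounds $f_x$ locally in $L^2$ in terms of $f$, and the second bounds $f_t$ in terms of $f_x$. We may repeat this with $f_t\in\mathcal S$ in place of $f$. Hence, if $R,R'\subset(0,\infty)^2$ are compact rectangles with $R$ in the interior of $R'$, then
\[
\|\partial_t^jf\|_{L^2(R)}+\|\partial_x\partial_t^jf\|_{L^2(R)}\leq C_j\|f\|_{L^2(R')},\qquad j\geq0,
\]
with constants independent of $f$. The fundamental theorem of calculus, used in each variable, gives $\sup_R|f|\leq C\iint_R(|f|+|f_t|+|f_x|+|f_{tx}|)$. Applying this to $f$ and to $f_t$, and using $f_{xx}=mf_t$, we obtain
\[
\sup_R\big(|f|+|f_t|+|f_{xx}|\big)\leq C\|f\|_{L^2(R')},\qquad f\in\mathcal S.
\]
Take $f=v_n-v_{n'}$. It follows that $v_n$, $\partial_tv_n$ and $\partial_x^2v_n$ converge locally uniformly, and hence so does $\partial_xv_n$. Thus $v$ is $C^{1,2}$ and satisfies (\ref{e:u}) for $t>0$. Together with Step 2, this shows that $w$ is a classical solution of (\ref{e:w}).

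\medskip\noindent\emph{Step 4: Uniqueness.}
Since (b) and (c) imply (\ref{e:mean}), it suffices to consider a classical solution $\tilde w$ satisfying (a) and (\ref{e:mean}). By Step 1, $w$ satisfies these conditions too. Lemma \ref{l:unique}, applied to $u=x(\tilde w-w)$, gives $\tilde w=w$. \qed

\end{document}
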